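# One-dimensional quantum computing with three-qubit segments tolerates 1% gate errors, given a good enough memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A segmented chain is a linear array of small, fully connected groups of qubits, in which neighbouring groups share one qubit. Li and Benjamin estimated its fault-tolerance threshold as 0.12% for 15-qubit segments, and their protocol cannot exceed about 0.7% at any segment size. We prove that three-qubit segments tolerate an error rate of 1% in every CNOT gate, initialisation and measurement, provided that the memory error rate is below a constant independent of the computation. In the original noise model, where the memory error rate falls with the segment size, it follows that the threshold is at least 1% for all sufficiently large segments. The proof is analytic. The constant bounding the memory error rate is extremely small, so the result concerns the threshold rather than near-term devices.

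## I. Introduction

A long quantum computation is possible only when physical error rates are below a threshold, whose value depends strongly on which qubits can interact. Simulations of the surface code on a two-dimensional lattice give about 1% [1]. For a line with nearest-neighbour (NN) gates, estimates range from $10^{-5}$ [2] to $10^{-4}$ [3]. For a narrow stripe, Szkopek *et al.* found $10^{-7}$ to $10^{-6}$ even with memory errors neglected [4].

Li and Benjamin proposed an intermediate architecture, the segmented chain [5]. Each segment has $s$ fully connected qubits, two of which are shuttle qubits shared with the neighbouring segments. They place one column of a surface code in each segment, which limits the distance to $s-2$, and add a concatenated code on top. Their protocol needs $s\ge5$. Its estimated threshold is 0.012% at $s=7$ and 0.12% at $s=15$, and it is limited by their surface-code threshold of about 0.7%. Later proposals include a 19-qubit-wide lattice working at an error rate of 0.08% [6] and a two-row array with long-range shuttling [7]. A line is also known to have a threshold at constant encoding rate [8].

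Here we show that a high gate threshold does not need large segments. Let $\varepsilon_2$ be the error rate of CNOT gates, initialisations and measurements, and let $\varepsilon_0$ be the memory error rate per time step.

**Theorem.** *There is a constant $\varepsilon_0^*>0$ such that a segmented chain with $s\ge3$ can simulate any quantum circuit to any accuracy whenever $\varepsilon_2\le1\%$ and $\varepsilon_0\le\varepsilon_0^*$. For a circuit laid out on a line, the overhead in qubits and time is polylogarithmic.*

Reference [5] sets $\varepsilon_0=\varepsilon_2/[5(2s-5)]$, which is below $\varepsilon_0^*$ once $s$ is large enough. In exactly that noise model, the threshold is therefore at least 1% for all sufficiently large $s$. For small segments the comparison is a trade: we tolerate much worse gates but require a much better memory. In particular, we do not improve on 0.12% at $s=15$ with the memory error rate of Ref. [5].

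The best published rigorous thresholds that we know of are close to 0.1%. They assume unrestricted connectivity and use somewhat different noise conventions [9, 10]. Knill's numerical estimate for unrestricted connectivity is about 3% [11].

The protocol builds on several known ideas. We use recurrence purification [12] in a quantum repeater [13], with pairs nested inside one another as in Childress *et al.* [14]. Purified pairs were proposed as a means of performing gates in Refs. [4, 15]. Computing by teleportation through post-selected states is due to Knill [11], and was analysed rigorously in Refs. [9, 16]. We count undetected faults by the methods of Dumer, Kovalev and Pryadko [17] and Dennis *et al.* [18], and path counting was applied to post-selected surface codes by Fujii [19]. Our contribution is a protocol that fits these steps into three-qubit segments, with error bounds that cover all correlations and close at 1%.

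Section II constructs long-range Bell pairs. Section III uses them to run a post-selected surface code that prepares resource states. Section IV turns those states into logical gates, and Sec. V completes the proof. Section VI discusses the result.

## II. Purified links

### A. Noise model

Segment $j$ consists of a data qubit $c_j$ and the shuttle qubits $b_{j-1}$ and $b_j$. Any further qubits in a segment are left unused. A CNOT can act on any two qubits of a segment, one gate at a time. The shuttle qubits form an NN line, which we call the *bus*. Operations on the bus do not touch the data qubits.

We use the noise model of Ref. [5], in which all faults are independent.

- An initialisation in $|0\rangle$ or a $Z$ measurement is flipped with probability $\varepsilon_2$.
- A CNOT is followed by each of the 15 non-trivial Pauli errors with probability $\varepsilon_2/15$.
- A single-qubit gate suffers depolarising noise of rate $\varepsilon_2/10$.
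- An idle qubit suffers depolarising noise of rate $\varepsilon_0$ per step.

Classical processing is noiseless and free, and Pauli corrections are tracked in software. The controller may restart a subroutine according to its measurement outcomes. We take $\varepsilon_2\le1\%$ throughout, and $\varepsilon_0=0$ until Sec. V.

The *odds* of an error are its probability divided by the probability of no error. Each CNOT fault has odds $t\le0.000674$. An initialisation or measurement in the $X$ or $Z$ basis, including any Hadamard gate, is flipped with odds at most $0.0108$.

### B. Purification

Let $w=(w_X,w_Y,w_Z)$. We call a random Pauli error $e$ on several qubits *$w$-bounded* if
$$
\Pr(e_i=\sigma,\,e_{\rm rest})\le w_\sigma\Pr(e_i=I,\,e_{\rm rest})\tag{1}
$$
for every qubit $i$, every $\sigma\in\{X,Y,Z\}$ and every error $e_{\rm rest}$ on the other qubits. The qubits need not be independent. For a Bell pair, we move all errors onto one of its qubits.

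Adding independent $w'$-bounded noise to each qubit gives an error bounded by $w\circ w'$, where
$$
(w\circ w')_X=w_X+w'_X+w_Yw'_Z+w_Zw'_Y ,\tag{2}
$$
and cyclically. This lists all the ways of obtaining $X$, and the error-free outcome has at least the weight of no error at all.

A directly prepared Bell pair uses two initialisations and a CNOT. Four of the CNOT faults give each of $X$, $Y$ and $Z$. Combining $(4t,4t,4t)$ with the two initialisation errors shows that the pair is bounded by
$$
v=(0.0136,\ 0.0030,\ 0.0136).\tag{3}
$$
The same bound holds for the error that a Bell measurement adds in teleportation.

An *$X$ filter* acts on two qubits that ideally satisfy $Z_1Z_2=+1$. It applies a CNOT from the first to the second, measures the second in the $Z$ basis, and keeps the first if the outcome is 0. On two Bell pairs, it does this at both ends and keeps the first pair if the outcomes agree. In either case, input errors $X^{x_1}Z^{z_1}$ and $X^{x_2}Z^{z_2}$ leave the error $X^{x_1}Z^{z_1+z_2}$ and raise the flag $x_1+x_2$. The *$Z$ filter* exchanges the roles of $X$ and $Z$.

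A noisy CNOT is an ideal one followed, with probability $16\varepsilon_2/15$, by a uniformly random two-qubit Pauli operator. Let $\kappa$ be the probability that this happens in at least one of the filter's CNOTs, of which there are at most two. In that case the output error and the flag are uniform over their eight values. Let $\mu$ be the probability that measurement errors invert the flag. Then
$$
\frac{\mu}{1-\mu}\le r=0.0216,\qquad \frac{\kappa}{8(1-\kappa)(1-\mu)}\le g=0.0028 .
$$

Suppose that the inputs are $w$-bounded, and fix the errors on all other qubits. By Eq. (1), input errors $\sigma,\sigma'$ have weight at most $w_\sigma w_{\sigma'}$ relative to error-free inputs, with $w_I=1$. An accepted error-free output has weight at least $(1-\kappa)(1-\mu)$. Summing over the inputs, the accepted output of an $X$ filter is bounded by
$$
\begin{aligned}
w_X'&=w_X^2+w_Y^2+r(w_X+w_Yw_Z)+g\Sigma^2,\\
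w_Y'&=2w_Xw_Y+r(w_Y+w_Xw_Z)+g\Sigma^2,\\
w_Z'&=2w_Z+r(w_Y+w_Xw_Z)+g\Sigma^2,
\end{aligned}\tag{4}
$$
where $\Sigma=1+w_X+w_Y+w_Z$. These bounds hold for every value of the other errors. They therefore still hold, in the sense of Eq. (1), when many pairs are filtered and we condition on all of them being accepted.

**Table I.** Error bounds in units of $10^{-4}$. Each row bounds the result of applying the stated filter to the row above, by Eq. (4) or its mirror image. Rows 4 to 6 are relaxed so that Eq. (5) holds.

| Bound | Filter | $X$ | $Y$ | $Z$ |
|---|---|---|---|---|
| $w_0$ | | 1773 | 942 | 1042 |
| $w_1$ | $X$ | 497 | 412 | 2162 |
| $w_2$ | $Z$ | 1054 | 238 | 580 |
| $w_3$ | $X$ | 180 | 97 | 1206 |
| $w_4$ | $Z$ | 780 | 153 | 433 |
| $w_5$ | $X$ | 136 | 65 | 907 |
| $w_6$ | $Z$ | 320 | 50 | 145 |
| $w_7$ | $X$ | 49 | 36 | 323 |
| $w_8$ | $Z$ | 130 | 34 | 48 |

Substitution into Eq. (2) gives, component by component,
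$$
v\le w_4,w_5,w_6,\qquad (w_6\circ w_6)\circ v\le w_4,\tag{5}
$$
$$
(0.1485,\,0.0825,\,0.0825)\circ(w_8\circ v)\le w_0 .\tag{6}
$$

### C. Links of any length

Consider a path of $\ell$ free qubits with NN gates, where $\ell$ is even. We show by induction that a Bell pair bounded by any one of $w_4$, $w_5$ and $w_6$ can be prepared on its two ends, using only the path. For $\ell=2$, the direct pair suffices by Eq. (5). For $\ell\ge4$ we proceed as follows.

1. Divide the path into two parts of even length and prepare a $w_6$ pair on each. A Bell measurement on the two adjacent inner ends gives a $w_4$ pair, by Eq. (5).
2. The $\ell-2$ interior qubits are now free. Prepare a $w_4$ pair on their ends, which are adjacent to the ends of the first pair. An $X$ filter gives a $w_5$ pair.
3. Prepare a $w_5$ pair on the interior and apply a $Z$ filter. This gives a $w_6$ pair.

We restart after any rejection. Two further filters, nested in the same way, give a $w_7$ pair for $\ell\ge4$ and a $w_8$ pair for $\ell\ge6$. We call a $w_8$ pair a *link*. Its error bound does not depend on its length, and its error is independent of all other faults.

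A link along the bus implements a *remote CNOT* between two data qubits. We apply a CNOT from the control to one end of the link and measure that end in the $Z$ basis. We then apply a CNOT from the other end to the target and measure that end in the $X$ basis. Each data qubit has two shuttle qubits, so $\ell$ can always be made even. We keep different code blocks at least six segments apart, so that $\ell\ge6$.

## III. Surface code

A CSS state is a stabiliser state whose generators are each of pure $X$ or pure $Z$ type. Such a state can be prepared from $|0\rangle$ and $|+\rangle$ by CNOT gates. This section establishes the following.

**Resource states.** *For any CSS state and any $\eta>0$, there is a procedure on a finite stretch of the chain that delivers the state onto prescribed free data qubits, without touching other occupied data qubits. Conditional on an event of probability at least $1-\eta$, its error is $w_8$-bounded.*

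The surface code is used only to detect errors.

### A. Stabiliser measurements

Take a planar code of distance $d\ge3$, with coordinates $0\le x,y\le2d-2$. Qubits sit at the points with $x+y$ even. The $Z$ stabilisers sit at (odd, even) points and the $X$ stabilisers at (even, odd) points. The logical $Z$ acts on the column $x=0$, and the logical $X$ on the row $y=0$.

We store the qubit $(x,y)$ in $c_j$ with $j=d(x-y)+y$, up to an offset for each block. The stabiliser at $(x,y)$ acts on two diagonal pairs,
$$
\{(x-1,y),(x,y+1)\}\quad\text{and}\quad\{(x,y-1),(x+1,y)\}.
$$
Each pair occupies consecutive segments and so shares a shuttle qubit. These two shuttle qubits are the ends of a bus path of $2d$ qubits, and we join them by a link.

For a $Z$ stabiliser, each data qubit controls a CNOT onto its shuttle qubit. Both shuttle qubits are measured in the $Z$ basis, and the parity is the outcome. For an $X$ stabiliser, the CNOTs are reversed and the $X$ basis is used. Missing boundary qubits are omitted. This is the two-shuttle circuit of Ref. [5] with a link in place of the direct pair, so $d$ is no longer limited by $s$. A *round* measures all $X$ stabilisers and then all $Z$ stabilisers, one at a time in a fixed order, in every block.

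To prepare an $N$-qubit CSS state we use $N$ blocks.

1. Initialise all qubits of each block in $|0\rangle$ or in $|+\rangle$, as the preparation circuit requires, and perform one round.
2. Apply each CNOT of that circuit transversally, using remote CNOTs, with a round after each.
3. Perform $2d$ more rounds.
4. In each block, measure the qubits with $y>x$ in the $Z$ basis and all others except $(0,0)$ in the $X$ basis.

The last step moves the logical qubit onto the corner $(0,0)$, up to a known Pauli operator [20]. The corner has an $X$ error exactly when an odd number of bit errors lie on the column $x=0$, counting measurement errors. The same holds for $Z$ errors and the row $y=0$.

A *detector* is a parity of outcomes that vanishes in the absence of faults. We use three kinds.

- In the first round, each stabiliser fixed by the initial product state is a detector.
- In later rounds, each outcome is compared with the preceding round. Across a transversal CNOT, a $Z$ outcome of the target or an $X$ outcome of the control is compared with the preceding outcomes of both blocks.
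- In step 4, the last outcome is compared with the single-qubit outcomes wherever this is possible. This covers the $Z$ stabilisers with $y-x\ge3$ and the $X$ stabilisers with $x-y\ge1$.

We accept the run only if all detectors vanish.

### B. Post-selection error rate

We treat each link as a single location, and set $u=0.0055$. Eight faults of a CNOT can flip a given detector, with total odds at most $u$. An initialisation or measurement contributes at most $2u$. A link contributes at most $0.0130+0.0034\le3u$.

A stabiliser measurement therefore contributes at most $11u$ to a detector that uses its outcome. Between two measurements of a stabiliser, its qubits take part in at most four measurements of the opposite type. Each of these contributes at most $7u$, through its link and CNOTs. The qubits also take part in at most four other CNOTs, making $32u$ for the interval. A remote CNOT contributes at most $9u$.

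The largest detector straddles a transversal CNOT. It involves three outcomes, two such intervals and four remote CNOTs. The total odds of all faults that flip any one detector are thus at most
$$
\lambda=(3\cdot11+2\cdot32+4\cdot9)u=133u<3/4 .\tag{7}
$$

The *weight* of a set of faults at distinct locations is the product of their odds, and is proportional to its probability. A *cluster* is a non-empty set that flips no detector and has no non-empty proper subset with that property.

Any cluster can be rebuilt from any non-empty part of it [17]. Take the first detector flipped by the current set, and add a fault of the cluster that flips it. By minimality, this process stops exactly when the cluster is complete. The available choices at each step have total odds at most $\lambda<1$, and no completed sequence is a prefix of another. This has two consequences.

(i) The clusters containing a given set of faults have total weight at most the weight of that set.

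(ii) The clusters with at least $d$ faults have total weight at most $\Omega\lambda^{d-1}$, where $\Omega$ is the sum of the odds of all faults. For a fixed target state, $\Omega=O(d^3)$.

We also need a definite way to divide an accepted set of faults into clusters. Fix a list of all clusters. Go through it once, removing each cluster that is contained in what remains. The final remainder is undetected and contains no cluster, so it is empty.

If some of the selected clusters are deleted from the original set, this procedure selects exactly the others. Indeed, at each stage the remainder is a subset of what it was before, and it still contains the undeleted selections that are yet to come.

Let $\mathcal G$ be the event that every selected cluster has fewer than $d$ faults. Deleting a cluster preserves acceptance, so a given cluster occurs with conditional probability at most its weight. By (ii),
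$$
\Pr(\text{not }\mathcal G\mid\text{accept})\le\Omega\lambda^{d-1}\longrightarrow0\quad(d\to\infty).\tag{8}
$$

### C. Errors on the corner qubits

Call a cluster with fewer than $d$ faults *late* if it has a fault in the last round or in step 4, and *early* otherwise.

Early clusters do not change the output state. To see this, let $\prod_{i\in J}Z_i$ be a stabiliser of the target state. Let $f$ be the sum over the blocks $i\in J$ of the bit-error patterns left by the cluster.

Propagated back to the start, this stabiliser acts only on blocks initialised in $|0\rangle$. For each $Z$ stabiliser of the code, the sum over $J$ of its last-round outcomes therefore telescopes into a sum of detectors. The last round has no faults, so $f$ has zero syndrome. It follows that $f$ has the same parity on all $d$ even columns.

Up to $X$ stabilisers, a single fault puts bit errors on one position or on one diagonal pair. Transversal gates copy them only to the same positions in other blocks. Each fault thus changes the parity of at most one even column. With fewer than $d$ faults, some column has even parity, and hence the column $x=0$ does too. The output error commutes with the chosen stabiliser. The same argument applies to $X$-type stabilisers, so the error acts trivially on the state.

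A late cluster is connected through shared detectors, each of which spans two consecutive rounds. It is therefore confined to steps 3 and 4 in a single block, and affects only that block's corner. Let $W_\sigma$ be the total weight of the late clusters of one block that cause the error $\sigma$. The Appendix shows that
$$
W_X+W_Y\le27u=0.1485,\qquad W_Z+W_Y\le15u=0.0825.\tag{9}
$$

On $\mathcal G$, we can take the error $e_i$ on corner $i$ to be the product of the effects of the selected late clusters of that block. If $e_i=X$, these include either an $X$ cluster, or both a $Y$ cluster and a $Z$ cluster. Deleting that cluster or pair makes $e_i=I$. By Sec. III B, it also preserves acceptance, the event $\mathcal G$ and every other $e_j$. Equation (1) therefore holds with
$$
w_X=W_X+W_YW_Z\le W_X+W_Y .
$$
In the same way, $w_Y=W_Y+W_XW_Z$ and $w_Z=W_Z+W_XW_Y$ are both at most $W_Y+W_Z$. Given acceptance and $\mathcal G$, the error on the corners is bounded by $(0.1485,0.0825,0.0825)$.

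### D. Delivering resource states

Let $\Psi$ be the required CSS state. Encode each of its qubits into 256 qubits by eight levels of two-qubit repetition codes. The levels alternate between the bit-flip and phase-flip codes, with the bit-flip code at the bottom. The result is again a CSS state, and we prepare it as above, to the right of all the destinations.

We decode it with filters. For a destination $c_j$, use the path $p_0=c_j$, $p_1=b_j,\dots,p_8=b_{j+7}$. A level-0 qubit is placed on $p_i$ by teleporting the appropriate corner qubit through a link that runs rightwards from $p_i$. A level-$k$ qubit is placed on $p_i$ by placing level-$(k-1)$ qubits first on $p_i$ and then on $p_{i+1}$, and filtering them. The bus to the right is free whenever a link is needed. Any rejection restarts the whole preparation.

By Eq. (6), the level-0 errors are $w_0$-bounded on $\mathcal G$. By Table I, the delivered errors are then $w_8$-bounded.

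The filters cannot make the complement of $\mathcal G$ likely. Given $\mathcal G$, Eq. (1) shows that all corners are error-free with a probability bounded below independently of $d$. The same is true of the links and gates used for delivery, and in that case every filter accepts. Conditioning on the filters therefore multiplies the bound (8) by at most a constant. Taking $d$ large enough makes it smaller than $\eta$, which proves the statement at the start of this section.

## IV. Self-dual code

Stored information cannot be post-selected, so it is protected by an error-correcting code.

Let $C$ be a binary self-dual code of length $m+1$, a multiple of 8, in which all weights are divisible by 4. Let $C_1$ be obtained by deleting the last coordinate. Taking both the $X$ and the $Z$ stabilisers from $C_1^\perp$ gives a CSS code with one logical qubit. Its CNOT, Hadamard and phase gates are transversal.

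Minimum-weight decoding of a flip pattern $f$ succeeds unless $f$ belongs to
$$
\mathcal B=\{f:\ |f\cap c|\ge|c|/2\ \text{ for some non-zero }c\in C_1\}.
$$
Adding flips never takes a pattern out of $\mathcal B$.

For a uniformly random $C$, any word other than the all-zero and all-one words lies in $C$ with probability at most $2^{-(m-3)/2}$ [21]. If $f\in\mathcal B$, then $|f+c|\le|f|$ for some non-zero $c\in C_1$. When $|f|\le0.105m$, there are at most $2^{mh(0.105)}$ candidates for $c$, where $h$ is the binary entropy, and none is the all-one word. For independent flips of probability 0.1, the average over $C$ therefore satisfies
$$
\Pr(f\in\mathcal B)\le\Pr(|f|>0.105m)+2^{mh(0.105)-(m-3)/2}.\tag{10}
$$
Since $h(0.105)<0.485$, this tends to zero. We fix a code that does at least as well as the average.

Logical gates are performed by teleportation [11]. The encoded Bell pair, the encoded four-block state that teleports a CNOT, and the encoded $|0\rangle$ are all CSS states, so Sec. III supplies them. A stored block is measured against the input half of a resource state by transversal Bell measurements, using remote CNOTs. The two strings of outcomes are then decoded. Hadamard and phase gates are applied transversally after a teleportation. The physical error on the output block comes only from the new resource state and this last layer of gates.

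Consider one string of outcomes, and condition on the good events of the two resource states involved. Each position has four sources of error.

- The stored block has an error with probability at most $0.0212$, the sum of the entries of $w_8$.
- The input half of the new resource state has an error with probability at most $0.0212$.
- A preceding single-qubit gate fails with probability at most $0.001$.
- The Bell measurement flips this outcome with probability at most $9u=0.0495$. It depends on one link, two CNOTs and two measurements.

By Eq. (1), the first two bounds hold whatever the errors at the other positions. The four sources are independent of one another, and their sum is $0.0929<0.1$. Exposing the positions one at a time, we can couple the flips to a subset of independent flips of probability 0.1. The decoding of each string thus fails with probability at most the bound (10) plus $2\eta$. Transversal logical measurements have fewer error sources and obey the same bound. All logical Clifford operations can therefore be made as reliable as we wish.

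For a non-Clifford gate, we prepare a Bell pair between a block and one bare qubit, which is also a CSS state. We apply $T=\mathrm{diag}(1,e^{i\pi/4})$ to the bare qubit and measure it in the $X$ basis. Up to a known correction, the block then holds $T|+\rangle$. The bare qubit is faulty with probability at most $0.0212+0.001+0.0108+\eta$, which is below $0.04$ for small $\eta$.

Different copies are independent. With ideal Clifford operations, such states can be distilled to any accuracy whenever their error is below $0.141$ [22]. For a given accuracy, we first fix a finite distillation circuit. We then choose $m$, and finally $d$, so that all of its Clifford operations succeed with the required probability. This gives an arbitrarily reliable logical $T$ gate.

## V. Fault-tolerant quantum computing

We use the one-dimensional threshold theorem [23, 24] in its local stochastic form (see also Ref. [8]). It states that there is a $\delta_*>0$ for which any circuit on a line can be simulated, with polylogarithmic overhead, by NN Clifford gates, $T$ gates, initialisations and measurements. The condition is that any given $k$ operations, including idle steps, are all faulty with probability at most $\delta_*^k$. The faulty operations may act arbitrarily on the qubits involved.

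Divide the chain into cells with no qubits in common. Each cell stores one logical qubit and has room for the procedures of Secs. III and IV. A two-qubit gate uses two adjacent cells and the bus between them. Every logical gate, including the identity, teleports the blocks on which it acts. Operations in different cells run in parallel.

Set $\delta=\delta_*^7$. By Sec. IV, we can choose the cell so that, with $\varepsilon_0=0$ and unlimited time, each logical operation fails with probability at most $\delta/3$.

Every attempt at a subroutine is accepted if it contains no fault. Its acceptance probability therefore has a positive lower bound valid for all $\varepsilon_2\le1\%$. We can thus give every logical operation a time slot of fixed length, which it overruns with probability at most $\delta/9$.

Let $M$ bound the number of qubits used by an operation multiplied by the length of the slot, and put
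$$
\varepsilon_0^*=\frac{\delta}{9M}.\tag{11}
$$
For $\varepsilon_0\le\varepsilon_0^*$, an operation contains a memory fault with probability at most $\delta/9$. Neither $M$ nor $\varepsilon_0^*$ depends on the computation.

We declare an operation faulty if it fails in the sense of Sec. IV. We also declare it faulty if it, or one of its at most two immediate predecessors, overruns or contains a memory fault. The probability of this is at most $\delta/3+3(\delta/9+\delta/9)=\delta$.

Teleportation outputs a code state carrying only the error of the fresh resource state, whatever its input was. Whether an operation is faulty therefore depends only on the random events within it and its immediate predecessors. It shares such events with at most six other operations: two predecessors, two successors, and two with a common predecessor.

Any $k$ operations thus include at least $k/7$ whose fault events are independent. All $k$ are faulty with probability at most $\delta^{k/7}=\delta_*^k$. The one-dimensional threshold theorem now applies. Cells and time slots have constant size, so the overhead remains polylogarithmic. This proves the Theorem.

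## VI. Conclusions

We have proved that a segmented chain with one data qubit per segment supports universal fault-tolerant computation at a gate error rate of 1%, provided that memory errors are below a constant. This is comparable to the simulated threshold of the two-dimensional surface code. The data qubits lie beside the bus, so long-range entanglement can be purified without disturbing them. Distance along the chain then costs time rather than gate fidelity. In the noise model of Ref. [5], the same protocol raises the large-segment threshold from an estimated 0.7% to a proven lower bound of 1%.

The time cost is severe. Each resource state is accepted with a probability that is exponentially small in the size of its preparation circuit. We have not evaluated $\varepsilon_0^*$, but the value given by Eq. (11) is far below the error rate of any existing memory. The segment size needed in the model of Ref. [5] is correspondingly large.

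The link and the layout of Sec. III A can also be used with ordinary surface-code decoding, which avoids this exponential cost. We have not determined the trade-off between gate and memory errors in that setting. It also remains open whether a percent-level gate threshold is possible for $s=2$, the bare NN line, where stored qubits block the bus.

## Appendix

Here we derive Eq. (9). Consider bit errors in one block during steps 3 and 4.

**The error graph.** Let the vertex $(x,y,\tau)$ be the detector of the $Z$ stabiliser at $(x,y)$, with $\tau$ counting backwards in time. The layer $\tau=0$ compares the last round with step 4. For $y-x\le1$ this comparison is unavailable. We keep these vertices as a fictitious set $R$, defined as if all their qubits had been measured in the $Z$ basis. We also add one vertex for the left boundary and one for the right.

Each of the three non-trivial bit-flip patterns of a CNOT has total odds $4t\le u/2$. In a $Z$-stabiliser measurement, the three patterns respectively flip the outcome, flip the data qubit just after the gate, and flip it just before the gate.

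In an $X$-stabiliser measurement, a shuttle qubit acts on two data qubits in turn. The faults of these two CNOTs flip the first qubit with odds $4t$, the second with odds $12t$, and both with odds $4t$. We call the last case a hook. A bit error on the link also gives a hook, and the hooks on the two diagonal pairs are equivalent.

Every fault therefore acts on the vertices either trivially or as one of the following edges.

- **Time edges**, two per vertex, come from a wrong outcome. The link, two measurements and four CNOTs give odds at most $3u+4u+2u=9u$.
- **Space edges**, four per vertex, change $x$ or $y$ by 2. They come from a data error outside the interval between that qubit's two $Z$-stabiliser CNOTs. Their odds are at most $2\cdot12t+2\cdot4t\le4u$. At $\tau=0$, the final measurement adds at most $2u$.
- **Space-time edges**, four per vertex, combine a space step with a time step. They come from a data error within that interval, and have odds at most $8t\le u$.
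- **Hook edges**, two per vertex, have displacement $\pm(2,2,0)$. Their odds are at most $3u+8t\le4u$.

A fault flips the parity of the column $x=0$ exactly when its edge ends on the left boundary. A vertex $(1,2j,\tau)$ is joined to that boundary by a space edge and at most one hook edge. Together they have odds at most $8u$, or $10u$ when $\tau=0$.

**The path sum.** A late cluster that causes $X$ or $Y$ has odd degree at the left boundary and even degree at every real detector. It therefore contains a self-avoiding path from the left boundary to $R$ or to the right boundary. The latter would need at least $d$ faults and is excluded. By (i) of Sec. III B, $W_X+W_Y$ is at most the total weight of paths from the left boundary to $R$.

Define
$$
H(x,y,\tau)=\tau+\max\{0,\,(y-x-1)/2\},
$$
which vanishes exactly on $R$. Hook edges leave $H$ unchanged. At most two of the four space directions lower it, each by one. At a vertex with $\tau\ge1$, the sum over its edges of the odds multiplied by $5^{-\Delta H}$ is therefore at most
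$$
9u\left(5+\tfrac15\right)+4u(2\cdot5+2)+u(2\cdot25+2\cdot5)+8u=162.8u<1 .
$$
Edges to the boundaries are omitted from this sum, because the path does not use them after its first step. At a real vertex with $\tau=0$, the time and space-time edges lead only to $\tau=1$. The sum is then at most $9u/5+72u+4u+8u<1$.

By induction on their maximum length, the walks from a vertex that stop on first reaching $R$ have total weight at most $5^{-H}$. Summing over the first edge of the path,
$$
W_X+W_Y\le\Big(2u+8u\sum_{\tau\ge0}5^{-\tau}\Big)\sum_{j\ge0}5^{-\max\{0,j-1\}}=12u\cdot\tfrac94=27u .
$$

For phase errors, exchange $X$ with $Z$ and $x$ with $y$. This preserves the diagonal pairs, and the same edge bounds apply. The fictitious set becomes $\{\tau=0,\ y-x\le-1\}$, so we use $H=\tau+\max\{0,(y-x+1)/2\}$. The sum over $j$ becomes $\sum_{j\ge0}5^{-j}=5/4$, which gives $W_Z+W_Y\le15u$.
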